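\documentclass{article}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\AAA}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathrm F}
\newcommand{\RHom}{R\underline{Hom}}
\newcommand{\supp}{\operatorname{supp}}
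\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DX}{D^{(b)}_{zc}(X)}

\title{Micro-hom, Non-Proper Direct Images and Contact Transformations for Zariski-Constructible Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Zhou's singular support of Zariski-constructible sheaves on smooth rigid analytic varieties in characteristic $0$. We compute it exactly for specialisations, microlocalisations and micro-homs. In particular, $\supp\mu hom(\CF,\CG)=SS(\CF)\cap SS(\CG)$, which contains a conjecture of Zhou. We then prove a direct image theorem without properness. We use it to quantise germs of analytic contact transformations, and to identify the cohomology of $\mu hom$ along a ray with the morphisms in a contact invariant category. The coefficients form a finite field, whose characteristic may equal the residue characteristic.
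\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

The singular support of a sheaf on a manifold is defined by tests on the base, but it belongs to the geometry of the cotangent bundle. Three theorems of Kashiwara and Schapira (\cite[Chapters V--VII]{KS}) express this. (i) The singular supports of $\CF$ and $\CG$ control the support and the singular support of $\mu hom(\CF,\CG)$. (ii) Contact transformations act on sheaves microlocally, and carry the singular support along. (iii) $\mu hom$ computes the morphisms between microlocalised sheaves. The proofs rest on cutting off along real cones and on the microlocal Morse lemma.

For \'etale sheaves on algebraic varieties, the singular support and the characteristic cycle are due to Beilinson and Saito (\cite{Bei}, \cite{Sai}). Saito, Xiong and Yang have recently proved in that setting that $\supp\mu hom(\CF,\CF)=SS(\CF)$ and $\supp\mu_Z\CF\subseteq SS(\CF)$ (\cite{SXY}).

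On rigid analytic varieties, Zhou has defined $\nu_Z$, $\mu_Z$, $\mu hom$ and $SS$ for Zariski-constructible sheaves (\cite{Zho}), building on \cite{BH} and \cite{ZhoV}. His main result \cite[Theorem 1.2]{Zho} gives the first properties of $SS$. These include one inclusion each for smooth pullback, proper pushforward and analytification. He conjectures that $SS(\CF)$ is Lagrangian and equals $\supp\mu hom(\CF,\CF)$. Jiawei Yang has since shown that $SS(\CF)$ locally lies in an isotropic analytic set, and is Lagrangian if $\dim\supp\CF\leq1$ (\cite{Yan}).

Our aim is to obtain (i), (ii) and (iii) in the rigid setting, where there are no real cones and the Morse lemma is false (\cite[Remark 8.15]{Zho}). Throughout, $K$ is a complete, algebraically closed, non-trivially valued non-archimedean field of characteristic $0$ and residue characteristic $p\geq0$. The coefficient ring $\Lambda$ is a finite field of characteristic $\ell$. Unlike \cite{Zho}, we allow $\ell=p$.

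In \S\ref{sec_models} and \S\ref{sec_SS} we show that a Zariski-constructible sheaf is locally a transversal pullback of an algebraic one. This gives the following preliminary result, which settles Questions 9.1, 9.2, 9.4 and Conjecture 9.6 of \cite{Zho} for these coefficients.

\begin{proposition}\label{prop_A}
Let $X$ be a smooth rigid analytic variety, and $\CF\in\DX$. Then:\\
(1) $SS(\CF)$ is an analytic closed conical Lagrangian subset of $T^*X$;\\
(2) $\supp\phi_f(\CF)=f^{-1}(0)\cap(df)^{-1}(SS(\CF))$ for every function $f$ on an open subset of $X$;\\
(3) $SS(h^*\CF)=h^\circ SS(\CF)$ for every $SS(\CF)$-transversal map $h$ of smooth varieties, and $SS(g_*\CF)=g_\circ SS(\CF)$ for every finite map $g$ of smooth varieties;\\
(4) $SS$ commutes with analytification.
\end{proposition}

In \S\ref{sec_muhom} we prove (i), with equalities. For a smooth closed $Z\subseteq X$, let $C_Z(-)$ denote the normal cone along $T^*_ZX$. It is a subset of $T^*(T_ZX)\simeq T^*(T^*_ZX)$.

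\begin{theorem}\label{thm_B}
Let $Z\hookrightarrow X$ be a closed immersion of smooth rigid analytic varieties, and $\CF,\CG\in\DX$. Then:\\
(1) $SS(\nu_Z\CF)=SS(\mu_Z\CF)=C_Z(SS(\CF))$, and $\supp\mu_Z\CF=SS(\CF)\cap T^*_ZX$;\\
(2) $SS(\mu hom(\CF,\CG))=C_\Delta(SS(\CF)\times SS(\CG))$, and
\[\supp\mu hom(\CF,\CG)=SS(\CF)\cap SS(\CG).\]
\end{theorem}

In \S\ref{sec_direct} we remove properness from the pushforward statement, at the level of germs. For a classical point $x$, put $X_{(x)}=\Spec\CO_{X,x}$ and $D(X,x)=D^b_c(X_{(x)})$. This is the category of germs of Zariski-constructible sheaves at $x$. For a map of germs $g:(X,x)\to(Y,y)$, we write $g_*$ for the direct image along $X_{(x)}\to Y_{(y)}$. For $C\subseteq T^*X$ closed conical, the \underline{characteristic locus} $\Sigma(g,C)$ is the set of points of $X$ at which $dg$ sends some non-zero covector into $C$.

\begin{theorem}\label{thm_C}
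Let $g:(X,x)\to(Y,y)$ be a map of smooth germs, and $\CF\in D(X,x)$. Assume that $\Sigma(g,SS(\CF))$ meets $g^{-1}(y)$ at most in $x$. Then $g_*\CF$ lies in $D(Y,y)$, and $SS(g_*\CF)=g_\circ SS(\CF)$ outside the $0$-section.
\end{theorem}

Here $g_\circ$ is computed on small neighbourhoods for which the characteristic locus is finite over the target.

In \S\ref{sec_contact}, using a formula from \S\ref{sec_ray}, we prove (ii) and (iii). A classical point $\gamma$ of the projectivised cotangent bundle $\PP^*X$ is a line in some $T^*_xX$, and we put $\gamma^\times=\gamma-\{0\}$. For $C$ closed conical, let $D_C(X,x)$ consist of the germs with $SS\subseteq C$. A Legendrian germ $L$ at $\gamma$, possibly singular, is in \underline{generic position} if it meets $\PP^*_xX$ at most in $\gamma$. In that case the union $C(L)$ of the $0$-section and the cone over $L$ is closed over a neighbourhood of $x$, and we define the Verdier quotient
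\[\mu sh_L:=D_{C(L)}(X,x)/\{\text{constant complexes}\}.\]

\begin{theorem}\label{thm_D}
Let $C\subseteq T^*X$ be an analytic closed conical Lagrangian containing the $0$-section, $\gamma\in\PP^*_xX$ a classical point, and $L$ the germ of $\PP C$ at $\gamma$. Let $\chi:(\PP^*X,\gamma)\to(\PP^*Y,\gamma')$ be any germ of an analytic contact transformation such that $\chi(L)$ is in generic position; such $\chi$ always exist. Then there is an exact functor $\Phi:D_C(X,x)\to\mu sh_{\chi(L)}$ such that:\\
(1) $\PP SS(\Phi\CF)$ is the image under $\chi$ of the germ of $\PP SS(\CF)$ at $\gamma$;\\
(2) there are isomorphisms, functorial in $\CF$ and $\CG$,
\[Hom_{\mu sh_{\chi(L)}}(\Phi\CF,\Phi\CG[i])\simeq H^i(\gamma^\times,\mu hom(\CF,\CG));\]
(3) if $L$ is itself in generic position and $C=C(L)$, then $\Phi$ induces an equivalence $\mu sh_L\simeq\mu sh_{\chi(L)}$.
\end{theorem}

\begin{remark}
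(1) The definition of $\mu sh_L$ follows the description of microlocal perverse sheaves on complex manifolds by Gelfand--MacPherson--Vilonen and Waschkies (\cite{GMV}, \cite{Was}). The more obvious quotient, by all germs whose singular support avoids $\gamma^\times$, does not satisfy (iii): see Example \ref{ex_naive}.\\
(2) Proposition \ref{prop_A} and Theorem \ref{thm_B} are deduced from their complex counterparts, due to Kashiwara--Schapira, Ginsburg, Sabbah and Massey. We do this by descending a resolution of singularities along a Popescu approximation, a device used in \cite[\S2]{Yan} for the decomposition theorem. Theorems \ref{thm_C} and \ref{thm_D} are then proved directly.\\
(3) Proposition \ref{prop_A} and Theorem \ref{thm_B} extend to $\mathbf Z/\ell^r$-complexes of finite Tor-dimension. Indeed, $-\otimes^L\mathbf F_\ell$ preserves supports and commutes with the functors involved.
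\end{remark}

Theorems \ref{thm_C} and \ref{thm_D} concern classical points only. We do not glue the $\mu sh_L$ to a stack; see \S\ref{sec_open}.

\section*{Conventions}
Varieties are separated. Functors are derived, and functorial cones are taken in the underlying stable $\infty$-categories. $\DX$ is the category of locally bounded Zariski-constructible complexes. Supports are closed. We write $\langle d\rangle=(d)[2d]$ and $\CF^\vee=\RHom(\CF,\Lambda)$, so $\DD\CF=\CF^\vee\langle\dim X\rangle$ on a smooth $X$.

We recall the definitions of \cite{Zho}. For a function $f$, let $i$ and $j$ be the inclusions of $\{f=0\}$ and $\{f\neq0\}$, and let $e_m$ be the $m$-th power map of $\Gm$. Then
\[\psi_f\CF=\varinjlim_m i^*j_*(j^*\CF\otimes f^*e_{m*}\Lambda),\qquad \phi_f\CF=\cone(i^*\CF\to\psi_f\CF).\]
$SS(\CF)$ is the closure of the set of classical points $(x,df(x))$ with $f(x)=0$ and $\phi_f(\CF)_x\neq0$. The specialisation $\nu_Z\CF$ is $\psi_t$ of the pullback of $\CF$ to the deformation to the normal bundle $t:\widetilde X\to\AAA^1$. The Fourier transform of \cite{Wan} is $\F\CN=\pr_{2!}(\pr_1^*\CN\otimes\langle\,,\rangle^*\mathcal B)$, where $\mathcal B$ is the $*$-extension of $\Lambda$ from $\AAA^1-\{1\}$ to $\AAA^1$. Finally, $\mu_Z=\F\nu_Z$ and $\mu hom(\CF,\CG)=\mu_\Delta\RHom(q_1^*\CF,q_2^!\CG)$. These formulas make sense for $\ell=p$ if we compute $\pr_{2!}$ on the projective completion and put $q_2^!=q_2^*\langle\dim X\rangle$.

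A map $h:X\to Y$ is \underline{$C$-transversal} if $dh$ kills no non-zero classical covector of $X\times_YC$. For analytic closed conical $C$, the map $dh:X\times_YC\to T^*X$ is then finite, and $h^\circ C$ is its image. For $C\subseteq T^*X$, the set $h_\circ C$ is the image of $dh^{-1}(C)$ in $T^*Y$.

\section{Algebraic models}\label{sec_models}

This section compares a sheaf on an affinoid with sheaves on algebraic varieties of larger dimension. We begin with the results that we quote.

Let $A$ be an affinoid algebra. Analytification is an equivalence $D^b_c(T)\simeq D^b_{zc}(T^{an})$ for $T$ proper over $A$. It commutes with direct images of constructible complexes along maps of finite type $A$-schemes. See \cite[Proposition 3.7]{BH} and \cite[3.7.2, 3.8.1]{Hub}; no condition on $\ell$ is needed. It follows that analytification commutes with $\RHom$ and with all the functors above. We may therefore compute locally with $A$-schemes, and do so without comment.

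For $\CG\in D^b_c(Y)$ on a smooth algebraic variety $Y$ over $K$, we use the following facts.
\begin{itemize}
\item[(F1)] $SS(\CG)$ is a closed conical Lagrangian with base $\supp\CG$. It lies in the $0$-section if and only if $\CG$ is lisse. We have $SS(\CG^\vee)=SS(\CG)$, $SS(\CG\boxtimes\CG')=SS(\CG)\times SS(\CG')$, and $SS(g_*\CG)\subseteq g_\circ SS(\CG)$ for $g$ proper. If $\CG$ is a local system extended by zero across a simple normal crossings divisor, $SS(\CG)$ lies in the union of the conormal bundles of the strata.
\item[(F2)] $SS(\CG)$ is the union of the singular supports of the perverse constituents of $\CG$. For $\CG$ perverse, it is the support of the effective cycle $CC(\CG)$, which depends only, and additively, on the function $y\mapsto\chi(\CG_y)$.
\item[(F3)] If $h$ is $SS(\CG)$-transversal, then $h^*\CG\otimes h^!\Lambda\simeq h^!\CG$ and $SS(h^*\CG)=h^\circ SS(\CG)$.
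\item[(F4)] $\supp\phi_f\CG=f^{-1}(0)\cap(df)^{-1}(SS(\CG))$.
\item[(F5)] For $Z$ smooth and closed, $\nu_Z\CG$ is monodromic, $\CG|_Z\simeq(\nu_Z\CG)|_Z$, and $\nu_Z(\CG^\vee)\simeq(\nu_Z\CG)^\vee$. Moreover $SS(\nu_Z\CG)=SS(\mu_Z\CG)=C_Z(SS(\CG))$.
\end{itemize}
Over $\mathbf C$, see \cite[Chapters V, VIII--X]{KS} and \cite{Sai} for (F1)--(F3), \cite[\S4]{Mas} for (F4), and \cite{Ver}, \cite{Gin}, \cite[\S4]{Sab}, \cite[5.5.5]{KS} for (F5).\footnote{On monodromic sheaves, $\F$ is the Fourier--Sato transform. The two kernels are the cones of $\Lambda_{\{1\}}\langle-1\rangle\to\Lambda$ and $\Lambda_{\{\mathrm{Re}>0\}}\to\Lambda$. The Gysin map $\Lambda_{\{1\}}\langle-1\rangle\to\Lambda_{\{\mathrm{Re}>0\}}$ becomes invertible under $R\Gamma_c(\mathbf C,\CM\otimes-)$ whenever $\CM$ is lisse on $\mathbf C^\times$.} The formulas for $h^*$ and $\nu_Z$ appear there for characteristic cycles. They give the formulas for $SS$ by (F2), since these functors preserve perversity up to a shift. To pass to $K$, descend the data to a countable algebraically closed subfield and embed it in $\mathbf C$. Beilinson's $SS$ is compatible with field extensions, and agrees with the topological one by (F4) and \cite[Theorem 1.5]{Bei}.

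Now let $T$ be a regular affine scheme of finite type over $A$. A \underline{presentation} of $T$ is an expression $T=\varprojlim T_k$ as a cofiltered limit of smooth affine $K$-varieties. Presentations exist by Popescu's theorem: every regular homomorphism of noetherian rings is a filtered colimit of smooth ones (\cite{Pop}). Write $u_k:T\to T_k$ and $h_{lk}:T_l\to T_k$ for the maps. A closed point $x\in T$ has closed images $x_k\in T_k$. Since $\mathfrak m_x/\mathfrak m_x^2$ is the cotangent space of $T^{an}$, we have
\begin{equation}\label{eq_cot}
T^*_xT^{an}=\varinjlim_k T^*_{x_k}T_k.
\end{equation}

\begin{definition}
A \underline{model} of $\CF\in D^b_c(T)$ is a family $\CF_k\in D^b_c(T_k)$, for $k$ large, with compatible maps $u_k^*\CF_k\to\CF$ and $h_{lk}^*\CF_k\to\CF_l$. For $l\geq k$ large, the first must be an isomorphism, and the second an isomorphism near $u_l(T)$.
\end{definition}

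As $D^b_c(T)=\varinjlim D^b_c(T_k)$, models exist, and any two are isomorphic near $u_k(T)$ for $k$ large.

\begin{lemma}\label{lem_trans}
If $(\CF_k)$ is a model of $\CF$, then $u_k$ is $SS(\CF_k)$-transversal for all large $k$.
\end{lemma}

\begin{proof}
The assertion is independent of the model. It is stable under cones, as morphisms descend to some $T_k$. By noetherian induction and resolution of singularities (\cite{Tem}), we may assume $\CF=g_*j_!\CL$. Here $T'\subseteq\PP^N_T$ is a regular closed subscheme, $g:T'\to T$ is the projection, $j$ is the complement of a simple normal crossings divisor $\bigcup D_i$, and $\CL$ is a local system.

Cover $T'$ by finitely many opens of $\PP^N_T$ on which $T'=V(a_1,\dots,a_c)$ and $D_i=V(a_1,\dots,a_c,b_i)$. We can arrange that the $da_m$ and the $db_i$, $i\in I$, are independent at the closed points of $D_I=T'\cap\bigcap_{i\in I}D_i$, for each $I$. For $k$ large, the subschemes, the opens, the equations and $\CL$ descend to $T_k$. By proper base change we may take $\CF_k=g_{k*}j_{k!}\CL_k$.

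Let $x\in T$ be closed. The fibre of $T'_k$ over $x_k$ equals the fibre of $T'$ over $x$. At each closed point of $D_{I,k}$ in this fibre, the differentials of the descended equations have independent pullbacks to $\PP^N_T$. This has two consequences. First, $(T'_k,\bigcup D_{i,k})$ is a smooth simple normal crossings pair along the fibre, hence over a neighbourhood of $x_k$. Second, the conormal space of $D_{I,k}$ in $\PP^N\times T_k$ injects into the cotangent space of $\PP^N_T$.

Now let $\eta\in SS(\CF_k)_{x_k}$. By (F1), $(0,\eta)$ lies in one of these conormal spaces. So $du_k(\eta)=0$ forces $\eta=0$.
\end{proof}

\begin{lemma}\label{lem_supp}
Let $Y$ be a smooth affine variety, $\CG\in D^b_c(Y)$, and $u:T\to Y$ an $SS(\CG)$-transversal map. Then $\supp u^*\CG=u^{-1}(\supp\CG)$ and $u^*(\CG^\vee)\simeq(u^*\CG)^\vee$.
\end{lemma}

\begin{proof}
For $k$ large, $u=w_ku_k$ with $w_k:T_k\to Y$. The open set where $w_k$ is transversal contains every $x_k$, hence contains $u_k(T)$. On this set both assertions hold for $w_k$, by (F3). If $u^*\CG$ vanishes near $x$, then $w_k^*\CG$ vanishes near $x_k$ for $k$ large. This gives the first assertion. The second follows from $(u^*\CG)^\vee=\varinjlim u_k^*((w_k^*\CG)^\vee)$.
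\end{proof}

\begin{lemma}\label{lem_psi}
Let $(\CF_k)$ be a model of $\CF$, and let $f\in\CO(T)$ come from compatible functions $f_k$. Then the base change maps make $(\psi_{f_k}\CF_k)$ and $(\phi_{f_k}\CF_k)$ into models of $\psi_f\CF$ and $\phi_f\CF$, all extended by zero.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_trans}, $u_k$ is transversal to $C_k=SS(j_!j^*\CF_k)$ for $k$ large. Put $\CH_m=j_*(j^*\CF_k\otimes f_k^*e_{m*}\Lambda)$. The functors $j_!$ and $j_*(-\otimes f_k^*e_{m*}\Lambda)$ are perverse t-exact. Their Euler characteristic functions differ by the factor $m$, as both vanish on $\{f_k=0\}$. So $SS(\CH_m)=C_k$ for every $m$, by (F2).

For $l\geq k$, the map $h=h_{lk}$ is $C_k$-transversal near $u_l(T)$. There, (F3) and $h^!j_*\simeq j_*h^!$ show that the formation of $\CH_m$ commutes with $h^*$. Since $j_*$ commutes with the limit over $l$, it also commutes with $u_k^*$. Now take the colimit over $m$, and then cones.
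\end{proof}

\section{The singular support}\label{sec_SS}

By Lemma \ref{lem_trans}, every $\CF\in\DX$ is locally of the form considered in the next statement.

\begin{proposition}\label{prop_pull}
Let $X$ be a smooth rigid analytic variety, $Y$ a smooth algebraic variety, and $\CG\in D^b_c(Y)$. Let $u:X\to Y^{an}$ be $SS(\CG)$-transversal, and $\CF=u^*\CG^{an}$. Then $SS(\CF)=u^\circ SS(\CG)$, and Proposition \ref{prop_A}.1 and \ref{prop_A}.2 hold for $\CF$.
\end{proposition}

\begin{proof}
We may assume $X=\Spa A$ has pure dimension $n$ and $Y$ is affine. Put $C=u^\circ SS(\CG)$. Choose a presentation of $\Spec A$, write $u=w_ku_k$, and put $\CF_k=w_k^*\CG$.

Let $f\in A$ vanish at a classical point $x$. For all large $k$,
\[x\in\supp\phi_f\CF\iff x_k\in\supp\phi_{f_k}\CF_k\iff df_k(x_k)\in dw_k(SS(\CG)_{u(x)}).\]
The first equivalence uses the three lemmas of \S\ref{sec_models}, and the second uses (F3) and (F4). By \eqref{eq_cot}, the last condition holds for large $k$ exactly when $df(x)\in C$. Thus
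\[\supp\phi_f\CF=f^{-1}(0)\cap(df)^{-1}(C),\]
and the same holds on every affinoid open. In particular $SS(\CF)\subseteq C$.

Conversely, write a classical point of $C$ as $(x,df(x))$ with $f(x)=0$. Then $x$ lies in the closure of the set of classical $x'$ with $\phi_f(\CF)_{x'}\neq0$. As the section $df$ is continuous, $(x,df(x))\in SS(\CF)$. Classical points are dense in $C$, so $SS(\CF)=C$.

Every component of $X\times_YSS(\CG)$ has dimension at least $n$, since $Y$ is smooth. The same then holds for its finite image $C$. The Liouville forms of $T^*X$ and $T^*Y$ have the same pullback to $X\times_YT^*Y$. The second vanishes on every smooth locally closed subvariety of the conical Lagrangian $SS(\CG)$. Stratifying $SS(\CG)$ and using generic \'etaleness, we see that the first vanishes on the smooth locus of $C$. So $C$ is isotropic, hence Lagrangian.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_A}]
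It remains to treat (3) and (4). For (4), take $u=\id$. If $h$ is $SS(\CF)$-transversal, then $uh$ is $SS(\CG)$-transversal, which gives the formula for $h^*$. If $g$ is finite, then $\phi_fg_*\CF\simeq g_*\phi_{fg}\CF$ has support $g(\supp\phi_{fg}\CF)$. Applying (2) to both sides gives the formula for $g_*$.
\end{proof}

\begin{lemma}\label{lem_basic}
Let $X$ be smooth and $\CF,\CG\in\DX$. Then:\\
(1) $SS(\CF)$ has base $\supp\CF$, and lies in the $0$-section if and only if $\CF$ is lisse;\\
(2) $SS(\DD\CF)=SS(\CF)$ and $\CF\simeq\DD\DD\CF$;\\
(3) $\DD\CF\boxtimes\CG\simeq\RHom(q_1^*\CF,q_2^!\CG)$, and its singular support is $SS(\CF)\times SS(\CG)$.
\end{lemma}

\begin{proof}
Locally, $\CF$ and $\CG$ are transversal pullbacks along one map $u$. Then $u\times u$ is transversal to the product of the algebraic singular supports. Note also that $\RHom(q_1^*\CF,q_2^*(\CG^{\vee\vee}))\simeq(\CF\boxtimes\CG^\vee)^\vee$. So each claim follows from its algebraic version, by Lemma \ref{lem_supp} and Proposition \ref{prop_pull}.
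\end{proof}

\section{Specialisation, microlocalisation and micro-hom}\label{sec_muhom}

We prove Theorem \ref{thm_B}. The question is local, so let $X=\Spa A$ have \'etale coordinates $(z,x)$ with $Z=\{x_1=\dots=x_c=0\}$. Put $n=\dim X$. The deformation space $\widetilde X$ is given by $A[t,v]/(x_i-tv_i)$.

The relative cotangent bundle $E=T^*(\widetilde X/\AAA^1)$ equals $T^*X\times\Gm$ over $\Gm$, and $T^*(T_ZX)$ over $0$. For $C$ closed conical, the covector $\zeta\,dz+\xi\,dv$ at $(z,v,t)$ lies in $C\times\Gm$ exactly when $(z,tv;t\zeta,\xi)\in C$. Hence the normal cone $C_Z(C)$ is the $0$-fibre of the closure of $C\times\Gm$ in $E$. We identify $T^*(T_ZX)$ with $T^*(T^*_ZX)$ by $(z,v;\zeta,\xi)\mapsto(z,\xi;\zeta,-v)$. The base of $C_Z(C)$ in $T^*_ZX$ is then $C\cap T^*_ZX$.

The map $K[z,x]\to A$ is regular, so $\Spec A$ has a presentation with each $T_k$ smooth over $\AAA^n$. Put $Z_k=\{x=0\}\subseteq T_k$. The deformation spaces $\widetilde T_k$, and the normal and conormal bundles of the $Z_k$, give presentations of the corresponding schemes for $Z$. Fix a model $(\CF_k)$ obtained by pullback from one level.

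\begin{lemma}\label{lem_nu}
(1) $(\nu_{Z_k}\CF_k)$ and $(\mu_{Z_k}\CF_k)$ are models of $\nu_Z\CF$ and $\mu_Z\CF$.\\
(2) $\nu_Z\CF$ is monodromic, and the canonical maps $\CF|_Z\to(\nu_Z\CF)|_Z$ and $\nu_Z(\CF^\vee)\to(\nu_Z\CF)^\vee$ are isomorphisms.
\end{lemma}

For $\ell\neq p$, part (2) is in \cite[\S5]{Zho}.

\begin{proof}
For $\nu$, apply Lemma \ref{lem_psi} on $\widetilde X$. The cones of the transition maps are monodromic, so their supports are closed and conical. Hence the transition maps are isomorphisms over a neighbourhood of $u_l(Z)$ in $Z_l$. Since $\F$ commutes with base change, (1) follows. Part (2) is the pullback of (F5), by (1) and Lemmas \ref{lem_trans} and \ref{lem_supp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Take $k$ large. By Lemmas \ref{lem_nu} and \ref{lem_trans} and Proposition \ref{prop_pull}, the singular supports of $\nu_Z\CF$ and $\mu_Z\CF$ are the transversal pullbacks along $u_k|_Z\times\id$ of those of their models. These pullbacks only affect the variables $(z,\zeta)$. So (F5) gives $SS(\nu_Z\CF)=SS(\mu_Z\CF)$.

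Let $\mathcal C_k$ be the closure of $SS(\CF_k)\times\Gm$ in $T^*(\widetilde T_k/\AAA^1)$. Its $0$-fibre is $SS(\nu_{Z_k}\CF_k)$, by (F5). Consider the relative differential
\[\widetilde X\times_{\widetilde T_k}\mathcal C_k\longrightarrow E.\]
It kills no non-zero covector, by transversality for $\CF_k$ when $t\neq0$, and for $\nu_{Z_k}\CF_k$ when $t=0$. So it is finite. Its image $\mathcal C$ equals $SS(\CF)\times\Gm$ over $\Gm$, and $SS(\nu_Z\CF)$ over $0$.

Since $\mathcal C_k$ has pure dimension $\dim\widetilde T_k$, every component of $\mathcal C$ has dimension at least $n+1$. The $0$-fibre of $\mathcal C$ is Lagrangian, of dimension $n$, so it contains no component. Thus $\mathcal C$ is the closure of $SS(\CF)\times\Gm$, and $SS(\nu_Z\CF)=C_Z(SS(\CF))$. Taking bases gives the support of $\mu_Z\CF$. Part (2) is (1) for $\Delta\subseteq X\times X$, together with Lemma \ref{lem_basic}.3.
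\end{proof}

\section{Direct images of germs}\label{sec_direct}

We prove Theorem \ref{thm_C}, with two complements needed in \S\ref{sec_contact}. The idea is to remove one variable at a time, after making the sheaf algebraic in that variable.

Let $\rho$ be the map of spectra defined by a regular local homomorphism of strictly henselian noetherian $\mathbf Q$-algebras. Popescu's theorem and smooth base change give
\begin{equation}\label{eq_acyc}
\CM\simeq\rho_*\rho^*\CM\qquad(\CM\in D^+).
\end{equation}
This applies to a smooth map of germs.

\begin{lemma}\label{lem_curve}
Let $(Y,y)$ be a smooth germ, $S=Y_{(y)}$, $X=Y\times\AAA^1$ and $x=(y,0)$. Let $P\in\CO_{Y,y}[t]$ be a Weierstrass polynomial. Factor the projection $g$ as $X_{(x)}\xrightarrow{r}\AAA^1_S\xrightarrow{\pi}S$. Then:\\
(1) if $\CA\in D^b_c(\AAA^1_S)$ is lisse outside $V(P)$, then $\pi_*\CA$ is constructible, its formation commutes with base change, and $\pi_*\CA\otimes\CM\simeq g_*(r^*\CA\otimes g^*\CM)$ for all $\CM\in D^b_c(S)$;\\
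(2) $r^*$ is an equivalence between the categories of constructible complexes that are lisse outside $V(P)$.
\end{lemma}

\begin{proof}
(1) We follow Deligne's argument for isolated singularities (\textit{cf.} \cite{Del}, \cite[\S6]{Org}). Let $j:\AAA^1_S\hookrightarrow\PP^1_S$. As $P$ is monic, $\CA$ is lisse and tame around $\infty$. By Abhyankar's lemma, $j_*\CA$ is constructible, commutes with base change, and is locally acyclic over $S$ outside $V(P)$. This gives the first two claims.

Let $U$ be the strict localisation of $\AAA^1_S$ at $x$. The map $X_{(x)}\to U$ is regular, since the two local rings are excellent and have the same completion. By \eqref{eq_acyc}, we may replace $X_{(x)}$ by $U$.

First take $\CM=\Lambda$. Let $s$ be a geometric point of $S$, let $\iota:\PP^1_{S_{(s)}}\to\PP^1_S$, and let $\Psi$ be the restriction of $\iota_*\iota^*j_*\CA$ to the closed fibre $\PP^1_K$. By proper base change, the stalk at $s$ of our map is $R\Gamma(\PP^1_K,\Psi)\to\Psi_0$. The corresponding map for $(j_*\CA)|_{\PP^1_K}$ is $R\Gamma(\AAA^1_K,\CA)\to\CA_0$. This is an isomorphism, because $\CA$ is lisse on $\mathbf G_{m,K}$ and $K$ has characteristic $0$. The cone of $(j_*\CA)|_{\PP^1_K}\to\Psi$ is supported at $0$, by local acyclicity. So the map for $\Psi$ is an isomorphism too.

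The same argument works over any finite local $S$-scheme $S'$. This proves the claim when $\CM$ is the direct image of $\Lambda_{S'}$. Every constructible sheaf has a right resolution by finite sums of these, so the claim holds for all $\CM$.

(2) Apply (1) to $\RHom(\CA,\CA')$ and take global sections. This shows that $r^*$ is fully faithful. It remains to extend a sheaf $\CF$ placed in degree $0$.

Represent $\CF$ on $Y\times\{|t|\leq\epsilon\}$, with $Y$ affinoid. For $\epsilon$ small, its restriction to the punctured disc over $y$ comes from a local system $\CL$ on $\Gm$, since all finite extensions of $\mathrm{Frac}\,\CO_{\AAA^1,0}$ are Kummer. Shrink $Y$ so that $P$ has no zero with $|t|\geq\epsilon$. Over $Y\times\{|t|=\epsilon\}$, the space $\mathrm{Isom}(\CF,\pr_2^*\CL)$ is finite \'etale and has a section above $y$. By Hensel's lemma and the quasi-compactness of $\{|t|=\epsilon\}$, this section extends after shrinking $Y$.

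Use it to glue $\CF$ to the sheaf $\pr_2^*\CL$ on $Y\times\{|t|\geq\epsilon\}$, extended by zero at $\infty$. The result is Zariski-constructible on $Y\times\PP^1$, hence algebraic over $\CO(Y)$. Its restriction to $\AAA^1_S$ is the required extension.
\end{proof}

\begin{proposition}\label{prop_direct}
Let $g:(X,x)\to(Y,y)$ be a map of smooth germs. Let $C$ be an analytic closed conical Lagrangian with $\Sigma(g,C)\cap g^{-1}(y)\subseteq\{x\}$. For $\CF\in D_C(X,x)$:\\
(1) $g_*\CF$ is constructible, and $SS(g_*\CF)=g_\circ SS(\CF)$ outside the $0$-section;\\
(2) $g_*\CF\boxtimes\CM\simeq(g\times\id)_*(\CF\boxtimes\CM)$ for every constructible $\CM$ on a smooth germ;\\
(3) there is a map $\DD g_*\CF\to g_*\DD\CF$, functorial in $\CF$, whose cone is constant.
\end{proposition}

\begin{proof}
Over $X_{(x)}$, each $SS(\CF)$ is a union of some of the finitely many components of $C$. So we may shrink $C$ and assume $C=SS(\CF_0)$ for some $\CF_0$. The claims hold for closed immersions, by Proposition \ref{prop_A}.3. Using the graph of $g$, we may assume $g$ is a projection $Y\times\AAA^d\to Y$. We use induction on $d$, the case $d=0$ being trivial.

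Let $B\subseteq X$ be the image of $\PP C$. It is analytic, and every $\CF\in D_C(X,x)$ is lisse outside $B$. By hypothesis, the inclusion $h$ of $g^{-1}(y)-\{x\}$ is $C$-transversal. So $h^\circ C=SS(h^*\CF_0)$ is Lagrangian, and $\PP(h^\circ C)$ has dimension at most $d-1$. It surjects onto $h^{-1}(B)$. Hence $B$ does not contain the germ $g^{-1}(y)$.

Choose linear coordinates on $\AAA^d$ whose last axis, with coordinate $t$, is not contained in $B$. By Weierstrass preparation, $B\subseteq V(P)$ for a Weierstrass polynomial $P$ in $t$. Factor $g$ as
\[X\xrightarrow{g_1}X_1=Y\times\AAA^{d-1}\xrightarrow{g_2}Y.\]
By Lemma \ref{lem_curve}, we have functorially $\CF=r^*\CA$ and $g_{1*}\CF=\pi_*\CA$. In particular $g_{1*}\CF$ is constructible. Claim (2) for $g_1$ is Lemma \ref{lem_curve}.1 over the product of $X_1$ with the germ carrying $\CM$. For (3), use $\DD\pi_*\CA\simeq\pi_!\DD\CA\to\pi_*\DD\CA$. Its cone is $(j_*\DD\CA)|_\infty$, which is lisse on a strictly local scheme, hence constant.

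To compute the singular support, spread $\CA$ out over a small affinoid neighbourhood in $X_1$. It agrees with $\CF$ near $V(P)$. Near $\infty$, its cohomology sheaves are pulled back from the $t$-line, by their construction. Let $f$ be a function on an open of $X_1$ with $df$ nowhere zero. Then $\phi_f(j_*\CA)$, formed on $X_1\times\PP^1$, is supported in $V(P)$, which is finite over $X_1$. As $\phi$ commutes with proper direct image,
\[\supp\phi_f(g_{1*}\CF)=g_1(\supp\phi_{fg_1}\CF).\]
By Proposition \ref{prop_A}.2, this proves (1) for $g_1$.

Finally, let $C_1$ be the union of $SS(g_{1*}\CF_0)$ and the $0$-section. By (1), $g_{1*}$ maps $D_C$ into $D_{C_1}$, and $\Sigma(g_2,C_1)=g_1(\Sigma(g,C))$. This set meets $g_2^{-1}(y)$ at most in $g_1(x)$, so the induction hypothesis applies to $(g_2,C_1)$. All three claims pass to the composite; for (3), note that $g_{2*}$ preserves constant complexes by \eqref{eq_acyc}.
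\end{proof}

Theorem \ref{thm_C} is the case $C=SS(\CF)$.

\begin{example}
The hypothesis on $\Sigma$ cannot be omitted. Take $g(a,b)=(a,ab)$ at the origin of $\AAA^2$, and $\CF=\Lambda$. The elements $\sqrt{1+\lambda b}$, $\lambda\in K$, lie in $\CO_{X,x}$ and generate an infinite algebraic extension of $\mathrm{Frac}\,\CO_{Y,y}$. So the generic stalk of $R^0g_*\Lambda$ is infinite.
\end{example}

\section{Microlocalisation along a ray}\label{sec_ray}

Here we express $R\Gamma(\gamma^\times,\mu_Z\CH)$ as a local cohomology group. For a germ $\CH\in D(W,w)$, let $\overline\CH$ be the cone of the map to $\CH$ from the constant complex with value $\CH_w=R\Gamma(W_{(w)},\CH)$. For a closed germ $M\subseteq W$, put
\[\delta_M(\CH)=R\Gamma_M(W_{(w)},\overline\CH).\]
If $i:M\to W$ is a section of a smooth map $\rho$ of relative dimension $e$, then $i^!\rho^*\simeq\langle-e\rangle$. So in that case
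\begin{equation}\label{eq_kill}
\delta_M\circ\rho^*=0.
\end{equation}

A complex on a vector bundle $q:E\to B$ is \underline{monodromic} if, locally on $B$ and for some $m\geq1$, its pullbacks to $\Gm\times E$ by $(\lambda,v)\mapsto\lambda^mv$ and by the projection are isomorphic. On such complexes the contraction lemma gives $q_*\simeq0^*$ and $0^!\simeq q_!$, where $0$ is the $0$-section. See \cite{Ver}, or \cite[Theorem B]{Ric} for a general base scheme.

Let $W$ be smooth, and $Z=\{x_1=\dots=x_c=0\}$, where $c\geq1$ and the $x_i$ are part of a coordinate system at $w\in Z$. Identify $\PP=\PP^{c-1}$ with the space of lines in $(T^*_ZW)_w$. Consider the smooth hypersurface
\[I=\{\textstyle\sum\xi_ix_i=0\}\subseteq W\times\PP.\]

\begin{proposition}\label{prop_ray}
Let $\gamma\in\PP(K)$. Functorially in $\CH\in D(W,w)$:\\
(1) $R\Gamma(\gamma^\times,\mu_Z\CH)\simeq\delta_I(\pr^*\CH)$, where $\delta_I$ is taken at $(w,\gamma)$;\\
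(2) $R\Gamma(\gamma^\times,\mu_Z\CH)\simeq\delta_Z(\CH)$, provided $SS(\CH)\cap(T^*_ZW)_w\subseteq\gamma$.
\end{proposition}

\begin{proof}
All three functors kill constant complexes. So we replace $\CH$ by $\overline\CH$ and assume $\CH_w=0$. Let $\pi:I\to W$ be the projection. Then $\delta_I(\pr^*\CH)$ is the stalk of $\pi^!\CH\langle1-c\rangle$ at $(w,\gamma)$.

\underline{Step 1}. We pass to the normal bundle. Put $V=\AAA^c$, and $\CN=\nu_Z\CH$ on $Z\times V$. The deformation space of $I$ along $Z\times\PP$ is $\{\langle\xi,v\rangle=0\}\subseteq\widetilde W\times\PP$. It is smooth over $\widetilde W$ where $v\neq0$. Let $\pi_0:I_0\to Z\times V$ be its fibre over $t=0$.

The base change map $\pi_0^*\nu_Z\CH\to\nu_{Z\times\PP}\pi^*\CH$ is an isomorphism where $v\neq0$, by smooth base change. Where $v=0$, both sides are identified with $\pi^*\CH|_{Z\times\PP}$ by Lemma \ref{lem_nu}.2. So it is an isomorphism, for any $\CH$. Apply this to $\CH^\vee$ and dualise, using Lemma \ref{lem_nu}.2, to get $\nu_{Z\times\PP}\pi^!\CH\simeq\pi_0^!\CN$. Restricting to the $0$-section gives
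\[\delta_I(\pr^*\CH)\simeq\delta_{I_0}(\pr^*\CN),\qquad\CN_{(w,0)}=0.\]

\underline{Step 2}. We reduce to a line. We may assume $\gamma$ lies in the chart $\PP^\circ=\{\xi_1=1\}$. Put $B=Z\times\PP^\circ$ and $b=(w,\gamma)$. Let $\CN'$ be the pullback of $\CN$ to $B\times V$, and let
\[\alpha:B\times V\to B\times\AAA^1,\qquad(z,\xi,v)\mapsto(z,\xi,\langle\xi,v\rangle).\]
Write $\delta$ for $\delta_{B\times0}$ at $(b,0)$. The complexes below are monodromic, as $\alpha$ is $\Gm$-equivariant. Contraction gives $(\alpha_*\CN')_{(b,0)}=\CN_{(w,0)}=0$. Base change for $0^!\alpha_*$, and contraction on the vector bundle $\alpha^{-1}(B\times0)=I_0|_B$, then give $\delta_{I_0}(\pr^*\CN)\simeq\delta(\alpha_*\CN')$.

Compactify $\alpha$ by
\[\Gamma=\{(z,\xi,[v:v_0],\tau)\mid\langle\xi,v\rangle=\tau v_0\}\subseteq B\times\PP(V\oplus K)\times\AAA^1.\]
The boundary $\{v_0=0\}$ is a product with the $\tau$-line. Along it, $\Gamma\to Z\times\PP(V\oplus K)$ is smooth. By smooth base change, the restriction to the boundary of the $*$-extension of $\CN'$ is pulled back from $Z\times\PP(V)$. So the cone of $\alpha_!\CN'\to\alpha_*\CN'$ is pulled back from $B$. By \eqref{eq_kill}, $\delta(\alpha_*\CN')\simeq\delta(\alpha_!\CN')$.

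On monodromic complexes $0^!\simeq q_!$ commutes with base change. Hence $\delta(\alpha_!\CN')\simeq\delta_0(\CM)$, where $\CM=(\alpha_!\CN')|_{b\times\AAA^1}$. Proper base change and the projection formula give $\F\CM\simeq(\mu_Z\CH)|_\gamma$.

\underline{Step 3}. We show $\delta_0(\CM)\simeq R\Gamma(\Gm,\F\CM)$ for $\CM$ monodromic on $\AAA^1_K$. As $R\Gamma_c(\AAA^1,\mathcal B)=0$, the transform of a constant complex is supported at $0$, and $R\Gamma_c(\AAA^1,\F\CM)\simeq\CM_0\langle-1\rangle$. Since $R\Gamma(\AAA^1,\CM)\simeq\CM_0$, we may again assume $\CM_0=0$. Then $0^!\F\CM=0$ by contraction, and
\[R\Gamma(\Gm,\F\CM)\simeq R\Gamma(\AAA^1,\F\CM)\simeq(\F\CM)_0\simeq R\Gamma_c(\AAA^1,\CM)\simeq0^!\CM.\]
This proves (1).

\underline{Step 4}. We prove (2). The fibres of $\pi$ are $\PP^{c-1}$ over $Z$ and $\PP^{c-2}$ elsewhere. So the powers of the hyperplane class give a map $\bigoplus_{i=0}^{c-2}\Lambda\langle-i\rangle\to\pi_*\Lambda$ with cone $\Lambda_Z\langle1-c\rangle$. Apply $\RHom(-,\CH)_w$ and use $\CH_w=0$. We obtain
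\[\delta_Z(\CH)\simeq R\Gamma(w\times\PP,\pi^!\CH\langle1-c\rangle).\]
By (1) and Theorem \ref{thm_B}.1, the restriction of $\pi^!\CH$ to $w\times\PP$ is supported at $\gamma$. Now apply (1) at $\gamma$.
\end{proof}

Let $\overline D(X,x)$ be the quotient of $D(X,x)$ by the constant complexes, and write $\overline{RHom}$ for its morphism complexes. The $\mu sh_L$ are full subcategories of it.

\begin{lemma}\label{lem_hom}
$\overline{RHom}(\CF,\CG)\simeq\delta_\Delta(\DD\CF\boxtimes\CG)$, functorially in $\CF,\CG\in D(X,x)$.
\end{lemma}

\begin{proof}
The complex $\overline\CG$ is right orthogonal to the constant complexes, so the left side is $RHom(\CF,\overline\CG)$. By Lemma \ref{lem_basic}.3 this is $R\Gamma_\Delta(\DD\CF\boxtimes\overline\CG)$. It equals $\delta_\Delta(\DD\CF\boxtimes\overline\CG)$, since $\overline\CG_x=0$. By \eqref{eq_kill}, we may replace $\overline\CG$ by $\CG$.
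\end{proof}

\section{Contact transformations}\label{sec_contact}

We now prove Theorem \ref{thm_D}. Let $n=\dim X$, let $S$ be the germ $(\PP^*X,\gamma)$, and let $a:S\to X$ be the projection. The contact line at $s=(x',[\xi])$ is spanned by $a^*\xi\in T^*_sS$. A contact transformation is an isomorphism of germs preserving these lines.

Given $\chi$, let $b:S\to Y$ be its composite with the projection, and $y=b(\gamma)$. We call $\chi$ \underline{elementary} if $(a,b):S\to X\times Y$ is an immersion.

\begin{lemma}[\textit{cf.} the generic position theorem of \cite{KK}]\label{lem_factor}
Let $L$ be a Legendrian germ at $\gamma$. Every contact transformation factors as $\chi_2\chi_1$, with $\chi_1,\chi_2$ elementary and $\chi_1(L)$ in generic position.
\end{lemma}

\begin{proof}
In suitable coordinates on $S$, the contact form is $dz+\frac12\sum_{i=2}^n(p_i\,dq_i-q_i\,dp_i)$. So $\mathrm{Sp}_{2n-2}$ acts on $S$ by contact automorphisms, and by its standard representation on the contact hyperplane $H\subseteq T_\gamma S$. The kernels $H_a,H_b$ of the tangent maps of $a,b$ are Lagrangian subspaces of $H$.

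Take $\chi_1\in\mathrm{Sp}_{2n-2}(K)$ general. Then $\chi_1^{-1}H_a$ is transverse to $H_a$ and $H_b$, so $\chi_1$ and $\chi\chi_1^{-1}$ are elementary. The projectivised tangent cone of $L$ and $\PP(H_a)$ both have dimension at most $n-2$. The group acts transitively on $\PP(H)=\PP^{2n-3}$. So $\chi_1^{-1}H_a$ meets the tangent cone only in $0$, and $\chi_1(L)$ is in generic position.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_D}]
Lemma \ref{lem_factor} gives the existence of $\chi$. It also reduces the theorem to the elementary case: take $\Phi=\Phi_2\Phi_1$, where $\Phi_2$ is an equivalence by (3). So assume $\chi$ is elementary, and define
\[\Phi=b_*a^*.\]

\underline{Step 1}. We prove (1). At each $s\in S$, the $n$-dimensional spaces $a^*T^*X$ and $b^*T^*Y$ span $T^*_sS$, which has dimension $2n-1$. So they meet exactly in the contact line. Hence, for a non-zero $\eta\in T^*_{b(s)}Y$,
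\[b^*\eta\in a^\circ C\iff s\in\PP C\ \text{ and }\ (b(s),[\eta])=\chi(s).\]
Thus $\Sigma(b,a^\circ C)=L$. This meets $b^{-1}(y)$ at most in $\gamma$, because $\chi(L)$ is in generic position. So Proposition \ref{prop_direct} applies to $(b,a^\circ C)$. As $SS(a^*\CF)=a^\circ SS(\CF)$, the same equivalence for $SS(\CF)$ gives (1).

\underline{Step 2}. We prove (2). Put $\CH=\DD\CF\boxtimes\CG$. By Proposition \ref{prop_direct}.3, $\DD\Phi\CF\simeq\Phi\DD\CF\langle n-1\rangle$ in $\overline D(Y,y)$. Lemma \ref{lem_hom} and two applications of Proposition \ref{prop_direct}.2 give
\[\overline{RHom}(\Phi\CF,\Phi\CG)\simeq\delta_{\Delta_Y}\big((b\times b)_*(a\times a)^*\CH\big)\langle n-1\rangle.\]
The functor $(b\times b)_*$ preserves stalks at the closed point, and preserves constant complexes by \eqref{eq_acyc}. So it commutes with $\overline{(-)}$, and
\begin{equation}\label{eq_SYS}
\overline{RHom}(\Phi\CF,\Phi\CG)\simeq\delta_{S\times_YS}\big((a\times a)^*\CH\big)\langle n-1\rangle.
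\end{equation}

We now identify $S\times_YS$ with the hypersurface $I$ of \S\ref{sec_ray}. This is Kuranishi's trick from the theory of Fourier integral operators. Choose coordinates $z$ at $x$, and $(t,w)$ at $y$ with $\gamma'=[dt]$, where $w$ has $n-1$ entries. Then $(z,w)$ are coordinates on $S$, and we write $t=h(z,w)$ there. The form $dt-\partial_wh\,dw=\partial_zh\,dz$ is non-zero and lies in both $a^*T^*X$ and $b^*T^*Y$. So it spans the contact line, and the point $(z,w)$ of $S$ is $(z,[\partial_zh])\in\PP^*X$. In particular, $w\mapsto[\partial_zh(0,w)]$ is a local isomorphism to $\PP^{n-1}$.

In coordinates $(z,w;z',w')$ on $S\times S$, let $R=\{w=w'\}$. It is smooth over $X\times X$, and $S\times_YS$ is its hypersurface $h(z,w)=h(z',w)$. Write
\[h(z,w)-h(z',w)=\langle\sigma(z,z',w),z-z'\rangle,\qquad\sigma(z,z,w)=\partial_zh(z,w).\]
Then $(z,z',w)\mapsto(z,z',[\sigma])$ is an isomorphism over $X\times X$ from $R$ to the germ of $X\times X\times\PP^{n-1}$ at $(x,x,\gamma)$. It carries $S\times_YS$ to $I=\{\langle\xi,z-z'\rangle=0\}$.

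The $!$-restriction of $(a\times a)^*\overline\CH$ to $R$ is $\pr^*\overline\CH\langle1-n\rangle$. So the right side of \eqref{eq_SYS} is $\delta_I(\pr^*\CH)$. By Proposition \ref{prop_ray}.1, this is $R\Gamma(\gamma^\times,\mu hom(\CF,\CG))$.

\underline{Step 3}. We prove (3). Suppose $C=C(L)$. As $\Phi$ preserves constant complexes, it is defined on $\mu sh_L$. By Lemma \ref{lem_hom} and Proposition \ref{prop_ray}.2, $Hom_{\mu sh_L}(\CF,\CG)$ is also $H^0(\gamma^\times,\mu hom(\CF,\CG))$. With (2), we get bijections
\[\theta:Hom_{\mu sh_L}(\CF,\CG)\to Hom_{\mu sh_{\chi(L)}}(\Phi\CF,\Phi\CG),\]
natural in both variables. Put $e_\CF=\theta(\id_\CF)$. Naturality gives $\theta(u)=\Phi(u)e_\CF=e_\CG\Phi(u)$. Taking $\CG=\CF$ and $u=\theta^{-1}(\id)$ shows that $e_\CF$ is invertible. So $u\mapsto\Phi(u)$ is bijective, and $\Phi$ is fully faithful.

The transformation $\chi^{-1}$ is elementary, and $L$ is in generic position. So Step 1 applies to $\Phi'=a_*b^*$ on $D_{C(\chi(L))}(Y,y)$. Both $a$ and $b$ are smooth of relative dimension $n-1$. Hence, before passing to the quotients,
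\[Hom(\CG,\Phi\CF)\simeq Hom(b^*\CG,a^*\CF)\simeq Hom(a^*\DD\CF,b^*\DD\CG)\simeq Hom(\DD\Phi'\DD\CG,\CF).\]
Thus $\Psi=\DD\Phi'\DD$ is left adjoint to $\Phi$. Both functors preserve constant complexes, so the adjunction descends to the quotients.

There $\Phi$ is fully faithful, so $\Psi$ kills the cone of each unit $\CG\to\Phi\Psi\CG$. By (1) for $\Phi'$ and Lemma \ref{lem_basic}, this cone has singular support in the $0$-section, and is therefore constant. So $\Phi$ is essentially surjective.
\end{proof}

\begin{example}\label{ex_naive}
Let $\mathcal Q$ be the quotient of $D(X,x)$ by the germs whose singular support avoids $\gamma^\times$. Theorem \ref{thm_B} gives a map $Hom_{\mathcal Q}(\CF,\CG)\to H^0(\gamma^\times,\mu hom(\CF,\CG))$. We show that it need not be surjective.

Take $X=\AAA^2$, $x=0$, $\gamma=\{\xi_1=\xi_2\}$ and $\CF=\Lambda_{\{0\}}$, so that $\mu hom(\CF,-)=\mu_{\{0\}}$. Assume $\Lambda\neq\mathbf F_2$, and let $\CL$ be a non-trivial rank one Kummer sheaf on $\Gm$. As $\F$ is an equivalence (\cite{Wan}), there is a monodromic $\CG$ for which $\mu_{\{0\}}\CG\simeq\F\CG$ is the extension by zero of $(\xi_1/\xi_2)^*\CL$. The target of our map is then $\Lambda$.

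By Theorem \ref{thm_B}.1, a morphism $\CF\to\CG$ in $\mathcal Q$ induces a map $\Lambda\to\F\CG$ on a Zariski neighbourhood of $\gamma^\times$ in $T^*_0X$. This map vanishes, because $\F\CG$ has non-trivial monodromy on every such neighbourhood.
\end{example}

\section{Questions}\label{sec_open}

\begin{question}
Is there a stack on the adic space $\PP^*X$ whose stalks at classical points are described by the $\mu sh_L$? Our $\Phi$ depends on a factorisation of $\chi$, and we have not determined the resulting cocycle. At non-classical points one would also need a replacement for Lemma \ref{lem_curve}.
\end{question}

\begin{question}
Does Theorem \ref{thm_D}.2 come from an isomorphism between $\mu hom(\CF,\CG)$ and $\mu hom(\Phi\CF,\Phi\CG)$ on a conical neighbourhood of $\gamma^\times$, as in \cite[\S7.2]{KS}? We have only compared their cohomology along the ray.
\end{question}

\begin{thebibliography}{GMV05}
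\bibitem[Bei16]{Bei} A.~Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016).
\bibitem[BH22]{BH} B.~Bhatt, D.~Hansen, \emph{The six functors for Zariski-constructible sheaves in rigid geometry}, Compos. Math. 158 (2022).
\bibitem[Del77]{Del} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. 569 (1977).
\bibitem[GMV05]{GMV} S.~Gelfand, R.~MacPherson, K.~Vilonen, \emph{Microlocal perverse sheaves}, arXiv:math/0509440.
\bibitem[Gin86]{Gin} V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986).
\bibitem[Hub96]{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg (1996).
\bibitem[KK81]{KK} M.~Kashiwara, T.~Kawai, \emph{On holonomic systems of microdifferential equations III}, Publ. RIMS 17 (1981).
\bibitem[KS90]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer (1990).
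\bibitem[Mas01]{Mas} D.~Massey, \emph{A little microlocal Morse theory}, Math. Ann. 321 (2001).
\bibitem[Org06]{Org} F.~Orgogozo, \emph{Modifications et cycles proches sur une base g\'en\'erale}, Int. Math. Res. Not. (2006).
\bibitem[Pop86]{Pop} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).
\bibitem[Ric19]{Ric} T.~Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).
\bibitem[Sab85]{Sab} C.~Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985).
\bibitem[Sai17]{Sai} T.~Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017).
\bibitem[SXY26]{SXY} T.~Saito, J.~Xiong, E.~Yang, \emph{Singular supports, characteristic cycles, and microlocalization of constructible sheaves}, arXiv:2609.06625.
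\bibitem[Tem08]{Tem} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. 219 (2008).
\bibitem[Ver83]{Ver} J.-L.~Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque 101--102 (1983).
\bibitem[Wan15]{Wan} J.~Wang, \emph{A new Fourier transform}, Math. Res. Lett. 22 (2015).
\bibitem[Was04]{Was} I.~Waschkies, \emph{The stack of microlocal perverse sheaves}, Bull. Soc. Math. France 132 (2004).
\bibitem[Yan26]{Yan} J.~Yang, \emph{Projective decomposition and intersection cohomology of rigid spaces}, arXiv:2610.25321.
\bibitem[Zho25a]{ZhoV} T.~Zhou, \emph{Vanishing cycles for Zariski-constructible sheaves on rigid analytic varieties}, arXiv:2504.16365.
\bibitem[Zho25b]{Zho} T.~Zhou, \emph{A microlocal theory for Zariski-constructible sheaves on rigid analytic varieties}, arXiv:2507.18604, version of August 2026.
\end{thebibliography}

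\end{document}
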